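\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem*{TheoremA}{Theorem A}
\newtheorem*{TheoremB}{Theorem B}
\newtheorem*{AssumptionB}{Assumption B}
\newtheorem*{AssumptionS}{Assumption S}
\newtheorem*{AssumptionT}{Assumption T}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}[section]
\newtheorem*{Comments}{Comments}

\DeclareMathOperator{\Cov}{Cov}
\newcommand{\B}{\mathcal B}
\newcommand{\W}{\mathcal W}
\newcommand{\hX}{\widehat X}
\newcommand{\hT}{\widehat T}
\newcommand{\hP}{\widehat{\mathscr P}}
\newcommand{\tP}{\widetilde{\mathscr P}}
\newcommand{\tB}{\widetilde{\mathcal B}}
\newcommand{\hn}{\hat\nu}
\newcommand{\hmu}{\hat\mu}
\newcommand{\hh}{\hat h}
\newcommand{\cD}{\overline{\mathbb D}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{A Short Proof of the Lower Bounds for the Decay of Correlations
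in Non-uniformly Expanding Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hu and Vaienti obtained the leading term of the correlations of a
non-uniformly expanding map from a Lasota--Yorke inequality for a first
return map, aperiodicity, and a polynomial tail condition. Their proof
invokes the operator renewal theorem of Sarig and Gou\"ezel. We give a
short self-contained proof, with the same hypotheses and the same error
term. An explicit rank one correction removes the singularity of the
renewal equation, and conservation of mass identifies the leading term.
No perturbation of eigenvalues or spectral projections is needed. We also
give a short proof of the criterion of Hu and Vaienti for aperiodicity,
without its finite image and expansion conditions.
\end{abstract}

\section{Introduction}

The aim of this paper is to give a direct proof of the main theorem of Hu
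and Vaienti \cite[Theorem A]{HV}. It concerns a map $T$, possibly without
Markov structure, with an absolutely continuous invariant probability
$\mu$ and a well behaved first return map $\hT=T^\tau$ on a subset $\hX$.
For observables supported in $\hX$, the theorem says that the correlation
at time $n$ equals $\sum_{k>n}\mu(\tau>k)$ times the product of the means,
up to an explicit error. All the lower bounds in \cite{HV} come from this
formula.

In \cite{HV} the formula is deduced from the operator renewal theorem of
Sarig \cite{Sr} and Gou\"ezel \cite{Go1}, which carries the whole
difficulty. One must find the Taylor coefficients of $(I-R(z))^{-1}$,
where $R(z)$ is the transfer operator of $\hT$ twisted by $z^\tau$, and
this inverse is singular at $z=1$. The proof in \cite{Go1} modifies $R(z)$
so that its leading eigenvalue and spectral projection extend to the whole
circle, and studies their Fourier series. It then improves summability of
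coefficients to polynomial decay, approximates $R(z)$ by a polynomial, and
estimates the three terms of an expansion around that polynomial. Later
treatments use Banach algebras more systematically \cite{Go2} or truncate
the return time \cite{MT}. As far as we know, they all go through the
perturbation theory of $R(z)$ near $z=1$.

Our proof needs neither this perturbation theory nor the polynomial
approximation. Its \emph{first ingredient} is to replace $I-R(z)$ by
\[
A(z)=(I-R(z))\Bigl(I+\frac{z}{1-z}P\Bigr),
\]
where $P$ is the projection onto the invariant density and does not depend
on $z$. The coefficients of $A$ are explicit, and $A(z)$ is invertible on
the whole closed disc, including $z=1$. The \emph{second ingredient} is a
lemma of Wiener type, used once and proved in a few lines, which shows
that the coefficients of $A^{-1}$ obey the same polynomial bound as those
of $A$. This reduces the problem to a scalar sequence with small
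increments. The \emph{third ingredient} is conservation of mass, written
according to the last visit to $\hX$. It gives the limit, the leading term
and the error term together.

Each ingredient has antecedents. In scalar renewal theory, dividing by
$1-z$ and applying Wiener's lemma is classical, and so is the last visit
identity; see \cite{EFP,Ro}, and \cite{Sg} for Banach algebra methods in
the matrix case. Removing a root of a matrix function by a rank one factor
is known in numerical analysis as the shift technique \cite{HMR,BLM}. The
Wiener lemma we need is a known weighted form of the theorem of Bochner
and Phillips \cite{BP}, see \cite{Go1,Go2}. We prove it by Brandenburg's
trick \cite{Br} and an interpolation inequality, in the manner of
\cite{Su}. Our contribution is to combine these devices so that they
replace the spectral analysis of \cite{Sr,Go1}.

We also reprove Theorem B of \cite{HV}, which derives aperiodicity from
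topological mixing. The original argument shows that a solution of the
cohomological equation is constant on some open set. For this it uses a
rigidity theorem from \cite{ADSZ}, recurrent image sets and a generalized
Borel--Cantelli lemma. We observe that it suffices for the solution to be
\emph{nearly} constant on an open set, which requires none of these tools.
Theorems C to E of \cite{HV} apply Theorems A and B to particular classes
of maps, and we do not repeat those verifications.

\section{Assumptions and statements of results}

Let $X\subset\mathbb R^m$ be compact, with normalized Lebesgue measure
$\nu$, and let $T:X\to X$ be nonsingular, with transfer operator
$\mathscr P$. Fix $\hX\subset X$ of positive measure on which the first
return time $\tau$ is finite almost everywhere. We write $\hT=T^\tau$ for
the first return map, $\hn$ for the normalized restriction of $\nu$ to
$\hX$, and $\hP$ for the transfer operator of $\hT$. Functions on $\hX$
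are extended by zero, and sets such as $\{\tau>k\}$ are subsets of $\hX$.
The closed unit disc and the unit circle are denoted by $\cD$ and
$\mathbb S$.

For $\phi\in L^1(\hn)$ put
$R_n\phi=1_{\hX}\mathscr P^n(\phi1_{\{\tau=n\}})$ and
$T_n\phi=1_{\hX}\mathscr P^n\phi$. Equivalently, for every bounded $\psi$
on $\hX$,
\begin{equation}\label{dual}
\int\psi\,R_n\phi\,d\hn=\int_{\{\tau=n\}}(\psi\circ\hT)\,\phi\,d\hn,
\qquad
\int\psi\,T_n\phi\,d\hn=\int(\psi\circ T^n)\,\phi\,d\hn .
\end{equation}
For $z\in\cD$ let $R(z)=\sum_{n\ge1}z^nR_n$, so that
$R(z)\phi=\hP(z^\tau\phi)$.

Let $\B\subset L^1(\hn)$ be the complex space on which a given seminorm
$|\cdot|_\B$ is finite, with the norm
$\|\phi\|_\B=|\phi|_\B+\|\phi\|_1$. A set is \emph{almost open} for a
measure if almost each of its points has a neighborhood contained in the
set up to measure zero. We keep the labels of \cite{HV} for the
hypotheses.

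\begin{AssumptionB}
\begin{enumerate}
\item[\rm(a)] {\rm(Compactness)} $\B$ is complete and embeds compactly in
$L^1(\hn)$.
\item[\rm(b)] {\rm(Boundedness)} $\B$ embeds continuously in
$L^\infty(\hn)$.
\item[\rm(c)] {\rm(Algebra)}
$\|\phi\psi\|_\B\le C_a\|\phi\|_\B\|\psi\|_\B$ for all $\phi,\psi\in\B$.
\item[\rm(d)] {\rm(Denseness)} $\B$ is dense in $L^1(\hn)$.
\item[\rm(e)] {\rm(Lower semicontinuity)} If $\phi_j\in\B$ and
$\phi_j\to\phi$ almost everywhere, then
$|\phi|_\B\le\liminf_j|\phi_j|_\B$.
\item[\rm(f)] {\rm(Openness)} If $0\le\phi\in\B$, then $\{\phi>0\}$ is
almost open for $\hn$.
\end{enumerate}
\end{AssumptionB}

As in \cite{HV}, $\hh\in\B$ denotes a probability density with
$\hP\hh=\hh$ (see Remark~\ref{Rexist}), and $\hmu=\hh\,\hn$. Put
$H=\{\hh>0\}$. Since $\hmu(\hT^{-1}H)=\hmu(H)=1$, the map $\hT$ sends
almost every point of $H$ into $H$.

\begin{AssumptionS}
The space $\B$ satisfies Assumption B(a) to (c), and the following hold.
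\begin{enumerate}
\item[\rm(S1)] {\rm(Lasota--Yorke inequality)} There are $K_1,K_2>0$ and
$\eta\in(0,1)$ such that, for $\phi\in\B$, $z\in\cD$ and $n\ge1$,
\[
\|R(z)^n\phi\|_\B\le|z|^n\bigl(K_1\eta^n\|\phi\|_\B+K_2\|\phi\|_1\bigr).
\]
\item[\rm(S2)] {\rm(Aperiodicity)} If $z\in\mathbb S$ and a measurable
$w:\hX\to\mathbb S$ satisfy
\begin{equation}\label{cob}
w\circ\hT=z^\tau w\qquad\hmu\text{-a.e.},
\end{equation}
then $z=1$ and $w$ is constant $\hmu$-a.e.
\item[\rm(S3)] {\rm(Return times tail)} Each $R_n$ is bounded on $\B$, and
$\sum_{k>n}\|R_k\|_\B=O(n^{-\beta})$ for some $\beta>1$.
\end{enumerate}
\end{AssumptionS}

Condition (S2), with $z=1$ and $w$ taking the values $\pm1$, shows that
$\hmu$ is ergodic. By (S3),
$\hmu(\tau>n)=\sum_{k>n}\int R_k\hh\,d\hn=O(n^{-\beta})$, so
$\bar\tau=\int\tau\,d\hmu$ is finite. The associated $T$-invariant
probability is
$\mu=\bar\tau^{-1}\sum_{k\ge0}T^k_*(\hmu|_{\{\tau>k\}})$. Its restriction
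to $\hX$ is $h\,\hn$, where $h=\hh/\bar\tau$. We write
$\Cov(f,g\circ T^n)=\int f\,(g\circ T^n)\,d\mu-\int f\,d\mu\int g\,d\mu$.

\begin{TheoremA}
Under Assumption S there is $C>0$ such that, for all $n\ge2$ and all
$f\in\B$, $g\in L^\infty(X,\nu)$ supported in $\hX$,
\[
\Bigl|\Cov(f,g\circ T^n)
-\Bigl(\sum_{k=n+1}^\infty\mu(\tau>k)\Bigr)\int f\,d\mu\int g\,d\mu\Bigr|
\le CF_\beta(n)\|g\|_\infty\|f\|_\B,
\]
where $F_\beta(n)$ is $n^{-\beta}$ for $\beta>2$, $n^{-2}\log n$ for
$\beta=2$, and $n^{2-2\beta}$ for $1<\beta<2$.
\end{TheoremA}

\begin{Comments}
\begin{enumerate}
\item If $\mu(\tau>n)\ge cn^{-\beta}$ for some $c>0$ and both means are
nonzero, the correlations have exact order $n^{1-\beta}$, because
$F_\beta(n)=o(n^{1-\beta})$.

\item One may also read (S2) with $\hn$ in place of $\hmu$. That reading
implies ours, so the theorem covers both. Indeed, it forces the invariant
set $\bigcup_k\hT^{-k}H$ to have full $\hn$-measure. A solution of
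\eqref{cob} on $H$ then extends to a solution $\hn$-almost everywhere, by
setting $w=z^{-\tau}\,w\circ\hT$ successively on
$\hT^{-1}H,\hT^{-2}H,\dots$
\end{enumerate}
\end{Comments}

For aperiodicity we need only the following two parts of Assumption T of
\cite{HV}.

\begin{AssumptionT}
\begin{enumerate}
\item[\rm(a)] {\rm(Partition)} Up to a null set, $\hX$ is partitioned into
countably many sets $U_i$, almost open for $\nu$, on each of which $\tau$
is constant.
\item[\rm(d)] {\rm(Topological mixing)} If $V,V'\subset X$ are open sets
of positive measure, then $\nu(V\cap T^{-n}V')>0$ for all large $n$.
\end{enumerate}
\end{AssumptionT}

\begin{Remark}
We have stated both conditions in the form in which they are used in
\cite{HV}. In particular, the maps there are piecewise diffeomorphisms,
and the intersections provided by topological mixing are understood to
contain open sets, hence to have positive measure; see the last footnote
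in the proof of Theorem B of that paper.
\end{Remark}

Let $\rho$ be the Haar probability on $\mathbb S$. For $z\in\mathbb S$
consider the skew product
\[
\widetilde T_z(x,y)=(\hT x,\,z^{-\tau(x)}y)
\qquad\text{on }\hX\times\mathbb S,
\]
and its transfer operator $\tP_z$ with respect to $\hn\times\rho$. Let
$\tB$ consist of the $\psi\in L^1(\hn\times\rho)$ for which
$|\psi|_{\tB}=\int|\psi(\cdot,y)|_\B\,d\rho(y)$ is finite.

\begin{TheoremB}
Suppose that Assumptions B(d) to (f) and T(a), (d) hold. Suppose also that
for each $z\in\mathbb S$ there are $\tilde\eta\in(0,1)$ and
$\widetilde K>0$ with
\begin{equation}\label{LYskew}
|\tP_z\psi|_{\tB}\le\tilde\eta\,|\psi|_{\tB}+\widetilde K\|\psi\|_1
\qquad\text{for all }\psi\in\tB .
\end{equation}
Then {\rm(S2)} holds. In particular, $\hmu$ is ergodic.
\end{TheoremB}

\begin{Remark}
In \cite{HV}, inequality \eqref{LYskew} is assumed for all skew products
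over the partition, a class which contains the maps $\widetilde T_z$. The
statement there also lists (S3) among the consequences. This appears to be
a slip in the labels: the hypotheses say nothing about the tail of $\tau$,
and the proof there establishes ergodicity and aperiodicity only. We make
no claim about (S3) in Theorem B.
\end{Remark}

\section{Decay of correlations}

In this section Assumption S holds. The letter $C$ and the symbol $O$
stand for constants that do not depend on $n$, $z$ or the observables.

We work on the closed subspace $\B_0\subset\B$ of functions vanishing
almost everywhere outside $H$. Since $H$ is forward invariant,
\eqref{dual} shows that each $R_n$ preserves $\B_0$. Let $\W$ be the
Banach space of power series $D(z)=\sum_{n\ge0}D_nz^n$, whose coefficients
are bounded operators on $\B_0$, such that
\[
[D]:=\sup_{n\ge0}\,(n+1)^\beta\|D_n\|<\infty .
\]
These series converge absolutely on $\cD$. Define
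\[
P\phi=\hh\int\phi\,d\hn,\qquad Q_n=\sum_{k>n}R_k,\qquad
Q(z)=\sum_{n\ge0}Q_nz^n,
\]
and
\begin{equation}\label{defA}
A(z)=I-R(z)+zQ(z)P .
\end{equation}
By (S3), $Q$ and $A$ belong to $\W$. Since $R(1)-R(z)=(1-z)Q(z)$ and
$R(1)P=P$, we have $(I-R(z))P=(1-z)Q(z)P$. Therefore
\begin{equation}\label{factor}
A(z)=(I-R(z))\Bigl(I+\frac z{1-z}P\Bigr),\qquad z\ne1 .
\end{equation}

\begin{proof}[Proof of Theorem A]
By Lemma~\ref{Linv} below, $A(z)$ is invertible for every $z\in\cD$. By
Lemma~\ref{LWiener}, its inverse $G(z)=\sum G_nz^n$ belongs to $\W$, and
so does $QG$.

Splitting the second integral identity in \eqref{dual} according to the
value of $\tau$ gives $T_n=\sum_{k=1}^nT_{n-k}R_k$ for $n\ge1$, with
$T_0=I$. Thus each $T_n$ is bounded on $\B_0$, and
$\bigl(\sum T_nz^n\bigr)(I-R(z))=I$ as formal power series. By
\eqref{factor}, $\sum T_nz^n=\bigl(I+\frac z{1-z}P\bigr)G(z)$, that is,
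\[
T_n=G_n+P\sum_{k<n}G_k .
\]

Let $\|f\|_\B=1$ and put $\phi=fh$. By Assumption B(c), $\phi\in\B_0$ and
$\|\phi\|_\B\le C$. With $u_n=\bar\tau\sum_{k<n}\int G_k\phi\,d\hn$, we
obtain
\begin{equation}\label{scalar}
T_n\phi=u_nh+G_n\phi,\qquad |u_n|\le C,\qquad
|u_n-u_{n-1}|\le Cn^{-\beta}.
\end{equation}

It remains to find $u_n$. Put $a_k=\mu(\tau>k)$ and $r_n=\sum_{k>n}a_k$.
Then $\sum_{k\ge0}a_k=1$, $a_k=O(k^{-\beta})$ and $r_n=O(n^{1-\beta})$.
The sets $\hX\cap T^{-(n-k)}\{\tau>k\}$, $0\le k\le n$, partition $\hX$
according to the time $n-k$ of the last visit to $\hX$ up to time $n$.
Integrating $\phi$ over them, and using \eqref{dual} and \eqref{scalar},
we get
\begin{equation}\label{mass}
\int f\,d\mu=\sum_{k=0}^n\int_{\{\tau>k\}}T_{n-k}\phi\,d\hn
=\sum_{k=0}^na_ku_{n-k}+\int\sum_{k=0}^nQ_kG_{n-k}\phi\,d\hn .
\end{equation}
The last term is $O(n^{-\beta})$, since $QG\in\W$.

We now replace $u_{n-k}$ by $u_n$. By \eqref{scalar},
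$|u_n-u_{n-k}|\le C\sum_{j=n-k+1}^nj^{-\beta}$, and so
\[
a_k|u_n-u_{n-k}|\le
\begin{cases}
Cn^{-\beta}k^{1-\beta},&1\le k\le n/2,\\
Cn^{-\beta}(n-k+1)^{1-\beta},&n/2<k\le n.
\end{cases}
\]
The total error is at most
$Cn^{-\beta}\sum_{j=1}^nj^{1-\beta}=O(F_\beta(n))$. Hence \eqref{mass}
becomes
\[
(1-r_n)u_n=\int f\,d\mu+O(F_\beta(n)).
\]
Multiply by $1+r_n$. Since $u_n$ is bounded and
$r_n^2=O(n^{2-2\beta})=O(F_\beta(n))$,
\[
u_n=(1+r_n)\int f\,d\mu+O(F_\beta(n)).
\]
Finally, \eqref{dual} and \eqref{scalar} give
\[
\int f\,(g\circ T^n)\,d\mu=\int g\,T_n\phi\,d\hn
=u_n\int g\,d\mu+O(n^{-\beta})\|g\|_\infty ,
\]
and the theorem follows from the last two formulas.
\end{proof}

We now prove the two lemmas used above.

\begin{Lemma}\label{Linv}
The operator $A(z)$ is invertible on $\B_0$ for every $z\in\cD$.
\end{Lemma}

\begin{proof}
\emph{Injectivity.} Suppose that $R(z)\phi=\phi$, with $\phi\in\B_0$ and
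$\|\phi\|_1=1$. Then $|\phi|\le|z|\,\hP|\phi|$, and integration gives
$|z|=1$ and $\hP|\phi|=|\phi|$. The invariant probability $|\phi|\,\hn$ is
absolutely continuous with respect to the ergodic measure $\hmu$, so the
two coincide. Thus $\phi=w\hh$ with $|w|=1$, and
\[
1=\int\bar w\,R(z)\phi\,d\hn=\int(\bar w\circ\hT)\,z^\tau w\,d\hmu .
\]
The last integrand has modulus one, so it equals $1$ almost everywhere.
This is \eqref{cob}. By (S2), $z=1$ and $\phi$ is a multiple of $\hh$.

For $z\ne1$ the first factor in \eqref{factor} is therefore injective, and
the second has inverse $I-zP$. So $A(z)$ is injective. If $A(1)\phi=0$,
then $0=\int A(1)\phi\,d\hn=\bar\tau\int\phi\,d\hn$ by \eqref{defA}. Hence
$P\phi=0$ and $R(1)\phi=\phi$. Then $\phi$ is a multiple of $\hh$ with
zero integral, so $\phi=0$.

\emph{A uniform lower bound.} Fix $N$ with $K_1\eta^N\le1/2$. Applying
(S1) to $\phi=R(z)^N\phi+\sum_{j<N}R(z)^j(I-R(z))\phi$ gives
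\begin{equation}\label{apriori}
\|\phi\|_\B\le C\bigl(\|(I-R(z))\phi\|_\B+\|\phi\|_1\bigr).
\end{equation}
Since $\|Q(z)P\phi\|_\B\le C\|\phi\|_1$, the same inequality holds on
$\B_0$ with $A(z)$ in place of $I-R(z)$.

We claim that $\|A(z)\phi\|_\B\ge c\|\phi\|_\B$ for some $c>0$ and all
$z\in\cD$, $\phi\in\B_0$. Otherwise $A(z_j)\phi_j\to0$ for some
$z_j\in\cD$ and unit vectors $\phi_j\in\B_0$. By Assumption B(a) we may
suppose that $z_j\to z$ and that $(\phi_j)$ is Cauchy in $L^1$. Then
$A(z)\phi_j\to0$, and the inequality just proved, applied to
$\phi_i-\phi_j$, shows that $(\phi_j)$ is Cauchy in $\B_0$. Its limit is a
unit vector in the kernel of $A(z)$, a contradiction.

\emph{Invertibility.} If $A(z)$ is invertible, its inverse has norm at
most $1/c$, so $A(z')$ is invertible whenever $\|A(z')-A(z)\|<c$. Now
$A(0)=I$ and $A$ is uniformly continuous on $\cD$, so every point of $\cD$
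is reached in finitely many such steps.
\end{proof}

\begin{Lemma}\label{LWiener}
The space $\W$ is closed under products. If $A\in\W$ and $A(z)$ is
invertible for every $z\in\cD$, then $A^{-1}\in\W$.
\end{Lemma}

\begin{proof}
For $D\in\W$ put $\sigma(D)=\sum_n\|D_n\|$ and
$M(D)=\max_{z\in\cD}\|D(z)\|$. If $i+j=n$, then $i\ge n/2$ or $j\ge n/2$.
Hence
\begin{equation}\label{product}
[DE]\le2^\beta\bigl([D]\,\sigma(E)+\sigma(D)\,[E]\bigr)\le C[D][E].
\end{equation}
This proves the first statement. It also shows that $C[\,\cdot\,]$ is
submultiplicative, so that $\lambda=\lim_k[D^k]^{1/k}$ exists and is
finite.

By Cauchy's estimate $\|D_n\|\le M(D)$, and therefore
\begin{equation}\label{interp}
\sigma(D)\le\int_0^\infty\min\{M(D),[D]t^{-\beta}\}\,dt
=\frac\beta{\beta-1}\,[D]^{1/\beta}M(D)^{1-1/\beta}.
\end{equation}
Applying \eqref{product} and \eqref{interp} to $D^k$ gives
\[
[D^{2k}]\le C\,[D^k]^{1+1/\beta}M(D)^{k(1-1/\beta)}.
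\]
Taking $k$-th roots and letting $k\to\infty$, we find
$\lambda^2\le\lambda^{1+1/\beta}M(D)^{1-1/\beta}$, that is,
$\lambda\le M(D)$. Consequently $\sum_{k\ge0}D^k$ converges in $\W$
whenever $M(D)<1$.

The function $A(z)^{-1}$ is continuous on $\cD$ and holomorphic in its
interior. For $0<s<1$ the coefficients of $E(z)=A(sz)^{-1}$ decay
exponentially, so $E\in\W$. For $s$ close to $1$, the series $D=I-AE\in\W$
satisfies $M(D)<1$. Then $A^{-1}=E\sum_{k\ge0}D^k\in\W$.
\end{proof}

The proof of Theorem A is now complete. We add two remarks on its scope.

\begin{Remark}\label{Rexist}
The existence of $\hh$ is part of the setting, but it also follows from
\eqref{apriori}, which holds on all of $\B$ and uses only (S1). Take a
probability density $\phi\in\B$ and put
$\phi_j=j^{-1}\sum_{k<j}\hP^k\phi$. These averages are bounded in $\B$,
and $(I-\hP)\phi_j\to0$ in $\B$. A subsequence is Cauchy in $L^1$, hence
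in $\B$ by \eqref{apriori}, and its limit is an invariant density.
\end{Remark}

\begin{Remark}
The simplification does not depend on the dynamical setting. In the
abstract theorem \cite[Theorem 1.1]{Go1} one assumes, besides the tail
bound, that $I-R(z)$ is invertible on $\cD\setminus\{1\}$, that $1$ is a
simple isolated eigenvalue of $R(1)$ with projection
$P\phi=\ell(\phi)\hh$, and that $\bar\tau:=\ell(Q(1)\hh)\ne0$.
Lemma~\ref{Linv} is then immediate: for $z\ne1$ use \eqref{factor}, and
note that $A(1)$ acts as $I-R(1)$ on $\ker P$ and as multiplication by
$\bar\tau$ on the quotient. The last visit identity becomes
$\ell(\phi)=\sum_{k\le n}\ell(Q_kT_{n-k}\phi)$, which follows from
$\ell\circ(I-R(z))=(1-z)\,\ell\circ Q(z)$. The rest of the proof is
unchanged, with $a_k=\ell(Q_k\hh)/\bar\tau$.
\end{Remark}

\section{Aperiodicity}

The use of skew products comes from \cite{AD,ADSZ}, and the regularity
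statement in Lemma~\ref{Lreg} below appears, with a longer proof, in
\cite{HV}. We conclude by adapting the classical argument that a
topologically mixing map has no nonconstant continuous eigenfunction.

\begin{proof}[Proof of Theorem B]
Let $z$ and $w$ satisfy \eqref{cob}, and let $c,c'\in\mathbb S$ belong to
the essential range of $w$ with respect to $\hmu$. We shall prove that
\begin{equation}\label{limit}
z^nc\to c'\qquad\text{as }n\to\infty .
\end{equation}
This forces $z=1$ and $c=c'$. The essential range is then a single point,
and (S2) follows.

Fix $\e>0$. The map $\widetilde T_z$ preserves $\hmu\times\rho$, and by
\eqref{cob} it leaves the function $w(x)y$ invariant. Hence
\[
\psi(x,y)=\hh(x)\,1_{\{|w(x)y-1|<\e\}}
\]
is a fixed point of $\tP_z$. By Lemma~\ref{Lreg}, $\psi(\cdot,y)\in\B$ for
almost every $y$. For those $y$, Assumption B(f) shows that
\[
E_y=\{x\in H:\ |w(x)-\bar y|<\e\}
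\]
is almost open for $\hn$. By Assumption T(a) it is also almost open for
$\nu$. Choose such a $y$ with $|c-\bar y|<\e$. Then $E_y$ has positive
measure, so it contains, up to a null set, an open set $V\subset X$ of
positive measure. Almost every $x\in V$ lies in $H$ and satisfies
$|w(x)-c|<2\e$. Choose $V'$ in the same way for $c'$.

By Assumption T(d), $V\cap T^{-n}V'$ has positive measure for all large
$n$. Since $T$ is nonsingular, almost every $x$ in this set satisfies
\[
x,\,T^nx\in H,\qquad |w(x)-c|<2\e,\qquad |w(T^nx)-c'|<2\e,
\]
and \eqref{cob} holds along its $\hT$-orbit. As $T^nx\in\hX$, the integer
$n$ is a sum of successive return times of $x$, so $w(T^nx)=z^nw(x)$.
Therefore $|z^nc-c'|<4\e$ for all large $n$, which proves \eqref{limit}.
\end{proof}

\begin{Lemma}\label{Lreg}
Under Assumption B(d), (e) and \eqref{LYskew}, every
$\psi\in L^1(\hn\times\rho)$ with $\tP_z\psi=\psi$ belongs to $\tB$.
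\end{Lemma}

\begin{proof}
Finite sums of functions $\phi(x)1_J(y)$, with $\phi\in\B$ and $J$ an arc,
belong to $\tB$, and by B(d) they are dense in $L^1(\hn\times\rho)$. Take
such sums $\chi_j\to\psi$ in $L^1$. Choose $n_j$ with
$\tilde\eta^{n_j}|\chi_j|_{\tB}\le1$, and put $\psi_j=\tP_z^{n_j}\chi_j$.
Since $\tP_z$ fixes $\psi$ and does not increase the $L^1$ norm,
$\psi_j\to\psi$ in $L^1$. Passing to a subsequence, we may suppose that
the convergence holds almost everywhere. Iterating \eqref{LYskew} gives
\[
|\psi_j|_{\tB}\le1+\frac{\widetilde K}{1-\tilde\eta}\,\|\chi_j\|_1 ,
\]
which is bounded in $j$. By Fubini's theorem, B(e) and Fatou's lemma,
\[
|\psi|_{\tB}\le\int\liminf_j|\psi_j(\cdot,y)|_\B\,d\rho(y)
\le\liminf_j|\psi_j|_{\tB}<\infty .\qedhere
\]
\end{proof}

\end{document}
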